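# The Form Factor of Rectangular Billiards with Localized Perturbations at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The form factor $K(\tau)$ of a rectangular billiard with localized scatterers is derived from the Schrödinger equation, without the geometrical theory of diffraction and without assuming that the unperturbed levels are Poissonian. For long Dirichlet rectangles, whose length grows superpolynomially but subexponentially in the width, it is proved to be a convergent sum of positive terms on the whole time axis. The scatterer may be a point interaction or any bounded potential of compact support, at any interior position. The expansions of Rahav and Fishman and of Bogomolny and Giraud follow at small $\tau$. For bounded aspect ratios, with an average over Robin walls arbitrarily close to Dirichlet walls, the first two terms are proved to be a lower bound at all times and to give $K$ through the order $\tau^3$. For $N\gg1$ point scatterers the series is summed at times of order $1/N$, where $K$ crosses over from the Poisson value to the random matrix ramp $2\tau$. The Dirichlet rectangle of fixed aspect ratio remains open.

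## I. Introduction

The levels of a generic integrable system are expected to be uncorrelated [1], while those of a chaotic system are expected to follow Random Matrix Theory (RMT) [2]. An integrable billiard containing a scatterer on the scale of the wavelength belongs to neither class. The best known example is the Šeba billiard, a rectangle with a point interaction [3]. Its statistics are conveniently described by the form factor $K(\tau)$, the Fourier transform of the two point correlation function.

Rahav and Fishman [4] calculated $K(\tau)$ to the order $\tau^3$ for an angle independent diffraction constant $D$, and to the order $\tau^2$ for a potential much smaller than the wavelength. Bogomolny and Giraud [5] obtained all orders in $\tau$, also for angle dependent diffraction. Both calculations sum diffracting orbits over the saddle manifolds of [6]. The other non diagonal terms are discarded without an estimate.

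A second approach assumes that the unperturbed levels form a Poisson process. For one point scatterer it gives an exact two point function [7], which is also found for star graphs [8,9]. In that case the power series of $K$ has a finite radius of convergence [9]. For angle dependent diffraction only the formal series of [5] is available.

The Poisson assumption is unproved. It is known for the pair correlation of Diophantine rectangles [10,11] and, on average, for the triple correlation of flat tori [12]. A perturbed level, however, depends on infinitely many unperturbed ones. Rigorous results on perturbed levels concern the weak coupling regime, where $D\to0$ and the spacings are unchanged [13], and arithmetic spectra such as that of the cubic three-torus [14]. To our knowledge, even the linear term of [4] has not been proved for any family of rectangles.

The present work derives $K(\tau)$ without such an assumption, for general scatterers and beyond small times. The level density is expanded in orthogonal components associated with sets of $p$ unperturbed levels [15]. Each component is evaluated by a conditional version of the analyticity argument that Aizenman and Warzel used for the Cauchy law [16]. The required correlations of the unperturbed levels are proved for two families of rectangles. The first is treated as a superposition of almost independent channels, as for star graphs. The second uses an invariance argument of the kind introduced by Davidson and Krickeberg for random hyperplanes [17].

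The model is defined in Sec. II and the expansion is derived in Sec. III. The main result, Eq. (21) for long rectangles, is obtained in Sec. IV. Bounded aspect ratios are treated in Sec. V and many scatterers in Sec. VI. The results and their limitations are discussed in Sec. VII.

## II. A Model of a Rectangular Billiard with Localized Scatterers

The units $\hbar=2m=1$ are used, and $c,C$ denote positive constants. The unperturbed Hamiltonian is $H_0=-\Delta$ in $[0,a]\times[0,b]$, with levels $E_j$, real eigenfunctions $\Psi_j$ and mean density $\rho=ab/4\pi$. The limit is $a,b\to\infty$ with the scatterers fixed. After rescaling, this is the semiclassical limit at a fixed diffraction constant. The reference energy $E$ is averaged with a smooth probability density $\chi$ of compact support in $(0,\infty)$. Expectations are denoted by $\mathbb E$.

The scatterers are attached to finitely many distinct sites ${\bf r}_s=(a\alpha_s,b\beta_s)$, with $0<\alpha_s,\beta_s<1$. Except in App. D they have finite rank $N$. They are either point interactions or separable potentials $\sum f_iV_{il}(f_l,\cdot)$. Here $V$ is real, symmetric and invertible, and each $f_i\in L^2$ is real, compactly supported and translated to one of the sites. Define
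$$M_{il}(z)=(V^{-1})_{il}+\big(f_i,(H_0-z)^{-1}f_l\big).$$
For point interactions the $f_i$ are $\delta$ functions and the diagonal is regularized [18]. In both cases, with $c_j=((f_i,\Psi_j))_{i\le N}$,
$$M(z)-M(z')=\sum_jc_jc_j^T\Big[\frac1{E_j-z}-\frac1{E_j-z'}\Big],\tag{1}$$
$${\rm Tr}\big[(H-z)^{-1}-(H_0-z)^{-1}\big]=-\frac d{dz}\ln\det M(z).\tag{2}$$

For $\Im z>0$ the free Green's function decays exponentially. Therefore $M(z)$ tends to its free space value $M_{\rm free}(z)$, which is block diagonal in the sites. The matrix $M_0=M_{\rm free}(E+i0)$ is assumed invertible on the support of $\chi$. For a point scatterer $M_0=1/D$ and $\Im M_0=1/4$, so this is automatic.

Near the site $s$, the function $\sqrt{ab}\,\Psi_j$ is asymptotically a standing wave
$$u_\omega\big({\bf r}_s+(X,Y)\big)=2\sin(\phi_s+\sqrt E\,X\cos\theta)\,\sin(\psi_s+\sqrt E\,Y\sin\theta),\tag{3}$$
labeled by $\omega=(\theta,\phi,\psi)$. For the Dirichlet state $(m,n)$ the phases are $\phi_s=\pi m\alpha_s$ and $\psi_s=\pi n\beta_s$. Each level is represented by the point $y_j=(x_j,\omega_j)$, where $x_j=\rho(E_j-E)$.

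Let $\mu$ be the distribution in which $\theta,\phi,\psi$ are independent, $\theta$ is uniform on $[0,\pi/2]$, and $\phi,\psi$ are uniform on the closed subgroups of the torus generated by $\pi\alpha$ and $\pi\beta$. Brackets $\langle\cdot\rangle$ denote averages over independent labels with this distribution, and $dy=dx\,d\mu$.

The average $\langle u_\omega({\bf r})u_\omega({\bf r}')\rangle$ equals $J_0(\sqrt E|{\bf r}-{\bf r}'|)$ near one site and vanishes between different sites. The imaginary part of the free Green's function is $J_0/4$. Therefore
$$\Im M_0=\pi\langle vv^T\rangle,\qquad v=(4\pi)^{-1/2}\big((f_i,u_\omega)\big)_{i\le N}.\tag{4}$$
The results will depend only on the $T$ matrix between standing waves,
$$S_{ij}=4\pi\,v_i^TM_0^{-1}v_j .\tag{5}$$
For a point scatterer $S_{ij}=D\,u_{\omega_i}({\bf r}_1)u_{\omega_j}({\bf r}_1)$.

Let $\tilde E_n$ be the perturbed levels. For real $h\in C_c^\infty$, with $\hat h(\tau)=\int h\,e^{2\pi ix\tau}dx$, the form factor is defined by
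$$W(h)=\sum_nh\big(\rho(\tilde E_n-E)\big)-\int h\,dx,\qquad\lim\mathbb E\,W(h)^2=\int|\hat h|^2\,\overline K(\tau)\,d\tau .\tag{6}$$
It is even, and formulas are written for $\tau>0$. Since $S$ depends on the energy, a bar denotes the average over $E$.

## III. The Form Factor as a Sum over Sets of Levels

Two properties of the unperturbed levels are used in this section. They are proved for the two families of rectangles in Secs. IV and V.

(a) The points $y_j$ converge in distribution to a point process $\Xi$, jointly with $E$ and any other random parameters. The squares of the numbers of levels in bounded intervals of $x$ are uniformly integrable.

(b) Given the parameters, $\Xi$ has Poisson correlations up to some order $r\ge2$:
$$\mathbb E\sum_{j_1,\dots,j_p\ {\rm distinct}}\Phi(y_{j_1},\dots,y_{j_p})=\int\Phi\,dy_1\cdots dy_p,\qquad p\le r.\tag{7}$$

Expectations for $\Xi$ are taken at fixed parameters. The energy average makes $\Xi$ stationary in $x$.

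### A. The spectral shift

By (7), the map $I(F)=\sum_jF(y_j)-\int F\,dy$ extends to an isometry on $L^2(dy)$. It is shown in App. A that, for $\Im\zeta>0$ and jointly with the levels,
$$M(E+\zeta/\rho)\longrightarrow M_0+G(\zeta),\qquad G(\zeta)=I\Big(\frac{vv^T}{x-\zeta}\Big).\tag{8}$$
Here $G$ is the almost sure limit of the expressions cut off at $|x|\le2^l$. By (4),
$$\Im\big(M_0+G(\zeta)\big)=\sum_jv_jv_j^T\,\Im\frac1{x_j-\zeta}\ge0.\tag{9}$$

The matrix $M_0+G$ is invertible. Indeed, by (9) a null vector is orthogonal to every $v_j$. By the law of large numbers it is then orthogonal to $\mu$-almost every $v$. It is therefore annihilated by $G$, and hence by $M_0$.

For an invertible matrix with $\Im M\ge0$, let ${\cal A}(M)\in[0,N]$ be the sum of the arguments of its eigenvalues divided by $\pi$. It is the imaginary part of $\pi^{-1}{\rm Tr}\ln M$, which is holomorphic near such matrices. By (2), the boundary value of ${\cal A}(M(z))$ rises by one at each unperturbed level and falls by one at each perturbed level.

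Let $\xi(\zeta)={\cal A}(M_0+G(\zeta))$. This bounded harmonic function is the Poisson integral of its boundary value $\xi(x)$. Combinations of Poisson kernels approximate $h'$ in $L^1$, so (8) gives
$$W(h)\longrightarrow I(h)+\int h'(x)\,\xi(x)\,dx\tag{10}$$
in distribution. The second moments converge as well, by (a) and the bound $0\le{\cal A}\le N$. The limit is again denoted by $W(h)$.

### B. Averages with several levels fixed

Condition $\Xi$ to contain $y_1,\dots,y_p$, in the sense of Palm distributions. Let $r\ge p+2$, so that the remaining levels satisfy (7) to second order. One more property is needed.

(c) For almost all $y_1,\dots,y_p$ there is a bounded function $g(\theta)$, positive almost everywhere, such that the distribution of the remaining levels is invariant under $x\to x+tg(\theta)$ for all real $t$.

With $I$ taken over the remaining levels, set
$$M_t=M_0+\sum_{i\le p}\frac{v_iv_i^T}{x_i-\zeta}+I\Big(\frac{vv^T}{x+tg(\theta)-\zeta}\Big),\qquad\Im t\le0 .$$
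The poles in $x$ stay in the upper half plane. Therefore $M_t-M_{t=0}$ is an absolutely convergent sum with no subtracted integral, and it is holomorphic in $t$. As in (9), $\Im M_t\ge0$ and $M_t$ is invertible.

It follows that $\mathbb E\,{\cal A}(M_t)$ is bounded and harmonic in the lower half plane, and continuous up to the real axis. By (c) it is constant on that axis, hence everywhere. At $t=-iT$ the last term of $M_t$ has mean square at most $C\langle(\Im\zeta+Tg)^{-1}\rangle$, which vanishes as $T\to\infty$. Thus
$$\mathbb E\big[\xi(\zeta)\,\big|\,y_1,\dots,y_p\big]={\cal A}\Big(M_0+\sum_{i\le p}\frac{v_iv_i^T}{x_i-\zeta}\Big).\tag{11}$$

For $A\subset\{1,\dots,p\}$ let $\xi_A$ be the right hand side with the sum restricted to $A$. With $X_A={\rm diag}(x_i)_{i\in A}$ and $S_A=(S_{ij})_{i,j\in A}$,
$$\det\Big(M_0+\sum_{i\in A}\frac{v_iv_i^T}{x_i-\zeta}\Big)=\det M_0\;\frac{\det(X_A+S_A/4\pi-\zeta)}{\det(X_A-\zeta)}.\tag{12}$$
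The eigenvalues of $X_A+S_A/4\pi$ lie in the closed lower half plane, since $\Im M_0^{-1}\le0$. Let $\nu_A$ be the sum of the normalized Lorentzians with these poles, a real pole giving a point mass. Differentiating the phase of (12) gives
$$\sum_{i\in A}h(x_i)+\int h'\xi_A\,dx=\int h\,d\nu_A .\tag{13}$$

### C. The orthogonal expansion

For bounded symmetric $\Phi$ of compact support define
$$I_p(\Phi)=\sum_{A\subset\{1,\dots,p\}}(-1)^{p-|A|}\sum_{(y_i)_{i\in A}}\int\Phi\prod_{i\notin A}dy_i ,$$
where the inner sum runs over distinct points of $\Xi$. For a Poisson process these are the multiple Wiener–Itô integrals [15], and they satisfy
$$\mathbb E\,I_p(\Phi)I_{p'}(\Phi')=\delta_{pp'}\,p!\int\Phi\Phi' .\tag{14}$$
This identity involves only correlations of order at most $p+p'$, so it holds whenever $p+p'\le r$. Let $\Pi_p$ be the projection on the closed span of the $I_p(\Phi)$. Stationarity gives $\Pi_0W=\mathbb EW=0$.

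Suppose that $r\ge\max(2p,p+2)$ and that (c) holds up to the order $p$. Then (10), (11) and (13) give $\mathbb E\,W(h)I_p(\Phi)=\int\Phi\,w_p$, where
$$w_p=\sum_A(-1)^{p-|A|}\int h\,d\nu_A .\tag{15}$$
A common translation of the $x_i$ translates every $\nu_A$. Plancherel's theorem in this translation gives
$$\mathbb E\,(\Pi_pW)^2=\frac1{p!}\int w_p^2=\int|\hat h|^2K_p(\tau)\,d\tau .\tag{16}$$
The Fourier transform of a Lorentzian with pole $z$ is $e^{-2\pi i\tau z}$. Therefore, with $x_1=0$,
$$K_p(\tau)=\frac1{p!}\int dx_2\cdots dx_p\,\Big\langle\Big|\sum_A(-1)^{p-|A|}\,{\rm Tr}\,e^{-i\tau(2\pi X_A+S_A/2)}\Big|^2\Big\rangle .\tag{17}$$

To make (17) explicit, expand the exponentials in the Dyson series in $S$. The alternating sum keeps only the closed sequences $i_1,\dots,i_n$ in which each label $i$ occurs $n_i\ge1$ times. Let $\tau_i$ be the total time spent on the label $i$. For $p\ge2$, Plancherel's theorem in $x_2,\dots,x_p$ gives
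$$K_p=\frac1{p!}\int_{\tau_i>0}\delta\Big(\tau-\sum\tau_i\Big)\langle|B_p|^2\rangle\,d^p\tau,$$
$$B_p=\sum_{n\ge p}\frac\tau n\Big(\frac{-i}2\Big)^n\sum_{i_1,\dots,i_n}S_{i_1i_2}\cdots S_{i_ni_1}\prod_{i=1}^p\frac{\tau_i^{n_i-1}}{(n_i-1)!}.\tag{18}$$
The diagonal of $S$ may also be included in the unperturbed part of the Dyson series. Then $B_p$ is $\exp(-\frac i2\sum S_{ii}\tau_i)$ times the same series with $S_{ii}=0$. In particular,
$$K_1=\big\langle e^{\tau\Im S_{11}}\big\rangle,\qquad K_2=\frac{\tau^2}{32}\int_0^\tau d\tau_1\Big\langle|S_{12}|^4\,e^{\tau_1\Im S_{11}+\tau_2\Im S_{22}}\Big|\frac{2J_1(S_{12}\sqrt{\tau_1\tau_2})}{S_{12}\sqrt{\tau_1\tau_2}}\Big|^2\Big\rangle,\tag{19}$$
where $\tau_2=\tau-\tau_1$.

## IV. The Form Factor of a Long Rectangle

Consider any sequence of Dirichlet rectangles with
$$b\to\infty,\qquad\frac{\ln a}{\ln b}\to\infty,\qquad\frac{\ln a}b\to0 .\tag{20}$$
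The relative positions $\alpha_s,\beta_s$ are fixed, and only the energy is averaged. It is proved in App. B that (a) holds and that $\Xi$ is the Poisson process of intensity $dy$.

Conditioning a Poisson process on some of its points leaves the others Poissonian, so (c) holds with $g=1$ for every $p$. Moreover, the $\Pi_p$ sum to the identity on square integrable functions of a Poisson process [15]. Summing (16) yields
$$\boxed{\ \lim\mathbb E\,W(h)^2=\int|\hat h|^2\,\overline K\,d\tau,\qquad K(\tau)=\sum_{p=1}^\infty K_p(\tau).\ }\tag{21}$$

This is the main result of the paper. It holds under (20) for every test function $h$ and every scatterer of Sec. II. In App. D it is extended to every real bounded potential of compact support, whatever its size compared to the wavelength.

The terms of (21) are nonnegative and the left hand side is finite. Hence the series converges in $L^1$ on every bounded time interval, and almost everywhere. Each partial sum is a lower bound for $K$.

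By App. E, $K$ has a convergent power series at small $\tau>0$, and $\sum_{p\ge3}K_p=O(\tau^4)$. For arbitrary angular dependence, (19) then gives
$$K=1+\langle\Im S_{11}\rangle\tau+\tfrac12\langle(\Im S_{11})^2\rangle\tau^2+\Big[\tfrac16\langle(\Im S_{11})^3\rangle+\tfrac1{32}\langle|S_{12}|^4\rangle\Big]\tau^3+O(\tau^4).\tag{22}$$
For a point scatterer, $\Im S_{11}=-|D|^2u^2/4$ with $u=u_\omega({\bf r}_1)$, and $\langle|S_{12}|^4\rangle=|D|^4\langle u^4\rangle^2$.

### A. Scatterer at the center

Here $u^2=4$ with probability $1/4$, and $u=0$ otherwise. Therefore
$$K=1-\frac{|D|^2}4\tau+\frac{|D|^4}8\tau^2+\Big(\frac{|D|^4}2-\frac{|D|^6}{24}\Big)\tau^3+O(\tau^4).\tag{23}$$

### B. Scatterer at a typical position

For irrational $\alpha_1$ and $\beta_1$ the phases are uniform, so $\langle u^2\rangle=1$, $\langle u^4\rangle=9/4$ and $\langle u^6\rangle=25/4$. Therefore
$$K=1-\frac{|D|^2}4\tau+\frac{9|D|^4}{128}\tau^2+\Big(\frac{81|D|^4}{512}-\frac{25|D|^6}{1536}\Big)\tau^3+O(\tau^4).\tag{24}$$
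Equations (23) and (24) are the expansions predicted in [4].

## V. Rectangles of Bounded Aspect Ratio

Now let $a=R\tilde a$ and $b=R\tilde b$ with $R\to\infty$, and impose $\Psi+\ell_i\partial_n\Psi=0$ on the $i$-th wall. The scatterers have finite rank. The positive numbers $\tilde a,\tilde b,\ell_1,\dots,\ell_4$ and the positions $\alpha_s,\beta_s$ are random and independent of $E$. Their joint density is continuous, with compact support in the set of admissible values. This support may be arbitrarily small and arbitrarily close to the Dirichlet point $\ell_i=0$. In this section all phases are uniform under $\mu$.

The levels are $k_m^2+q_n^2$, where
$$ak_m+\arctan\ell_1k_m+\arctan\ell_2k_m=\pi m,\qquad m\ge1,\tag{25}$$
and $q_n$ is defined likewise with $b,\ell_3,\ell_4$. The eigenfunctions have the form (3), with $\phi_s=k_ma\alpha_s+\arctan\ell_1k_m$. The mean number of levels in a bounded interval of $x$ is bounded (App. C). Thus every sequence of values of $R$ has a subsequence along which the levels converge to some $\Xi$.

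### A. Invariance of the limit

Change $a$, $b$ and the $\ell_i$ by amounts of order $1/R$. The distribution of the parameters changes by $o(1)$ in total variation. From (25),
$$\delta(k^2)=-\frac{2k^2}a\Big[\delta a+\frac{\delta\ell_1}{1+\ell_1^2k^2}+\frac{\delta\ell_2}{1+\ell_2^2k^2}\Big]+O(R^{-3}),\tag{26}$$
and similarly for $q^2$. The labels $\omega_j$ change by $o(1)$, while $x_j\to x_j+g(\theta_j)+o(1)$.

The function $g$ is a combination of $k^2$, $q^2$, $k^2/(1+\ell_{1,2}^2k^2)$ and $q^2/(1+\ell_{3,4}^2q^2)$, with $k^2=E\cos^2\theta$ and $q^2=E\sin^2\theta$. Almost surely the four denominators have distinct zeros as functions of $\cos^2\theta$. Let $Q>0$ be their product. The six functions then span
$${\cal V}=\{P(\cos^2\theta)/Q:\ P\text{ a polynomial of degree}\le5\}.\tag{27}$$

The parameters themselves are unchanged in the limit. Hence, for almost all their values, the distribution of $\Xi$ is invariant under the shears $x\to x+g(\theta)$ with $g\in{\cal V}$. This follows first for a countable dense set of shears and then by continuity. Changing one $\alpha_s$ or $\beta_s$ by $O(1/R)$ gives, in the same way, invariance under $\phi_s\to\phi_s+t\cos\theta$ and $\psi_s\to\psi_s+t\sin\theta$. In App. C these invariances are used to prove (a), and (b) with $r=6$.

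They also give (c) for $p\le2$. Let $P_y$ be the distribution of the remaining levels given $y=(y_1,\dots,y_p)$. By invariance and Fubini's theorem, for almost every $y$, almost every shear $g$ carries $P_y$ to $P_{gy}$. Suppose that $g_0\in{\cal V}$ vanishes at $\theta_1,\dots,\theta_p$, and choose $g$ such that both $g$ and $g+g_0$ have this property. These two shears move $y$ to the same point, so $g_0$ preserves $P_y$. It remains to take for $g_0$ the multiples of
$$Q^{-1}\prod_{i\le p}(\cos^2\theta-\cos^2\theta_i)^2 .$$

### B. The remainder

Equation (16) now holds for $p=1,2$. The projection $\Pi'=1-\Pi_0-\Pi_1-\Pi_2$ commutes with translations and annihilates $I(h)$. Let $\kappa$ be the spectral measure of the stationary process $\Pi'\xi(x)$. By (10), the form factor is the measure
$$K(d\tau)=(K_1+K_2)\,d\tau+(2\pi\tau)^2\kappa(d\tau).\tag{28}$$

To bound $\kappa$, write $G=G(i\eta)$ with $\eta\ge1$. Then
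$$\xi(i\eta)={\cal A}(M_0)+\frac1\pi\Im\,{\rm Tr}\Big[M_0^{-1}G-\tfrac12(M_0^{-1}G)^2\Big]+O(\|G\|^3).$$
For small $G$ this is Taylor's formula, and otherwise it holds because $\xi$ is bounded.

The explicit terms are annihilated by $\Pi'$. Indeed, a product of two cut off linear statistics is a combination of $I_0,I_1,I_2$, and the cutoffs converge in $L^4$. The cumulants of $G$ of order $2\le l\le6$ have their Poisson values, which are $O(\eta^{1-l})$. Therefore $\mathbb E\|G\|^6\le C\eta^{-3}$, and
$$\int e^{-4\pi\eta|\tau|}\,\kappa(d\tau)=\mathbb E\big(\Pi'\xi(i\eta)\big)^2\le C\eta^{-3}.$$

Taking $\eta=1/\tau$ gives the result of this section. Every limit of the form factor along a sequence $R\to\infty$ satisfies
$$\overline K(d\tau)=(\overline K_1+\overline K_2)\,d\tau+K'(d\tau),\qquad K'\ge0,\qquad K'([0,\tau])\le C\tau^5\quad(\tau\le1).\tag{29}$$
The constant depends only on the scatterers and the energy window. Thus (22) and (24) hold in this ensemble, with the error $O(\tau^4)$ understood in integrated form.

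## VI. The Limit of Many Scatterers

The relation of these billiards to RMT was raised at the end of [4]. To study it, consider (21) for $N$ point scatterers with the same $D\ne0$. Let $1,\alpha_1,\dots,\alpha_N$ be rationally independent, and likewise $1,\beta_1,\dots,\beta_N$. Then $S_{ij}=D\sum_su_{is}u_{js}$, where the $u_{is}$ are independent and bounded, with mean zero and variance one. Put
$$\gamma=N|D|^2/4,\qquad\lambda=\gamma\tau,$$
and let $N\to\infty$ with $\lambda\le\lambda_0$.

Fix $p\ge2$ and extract the diagonal of $S$ from (18). The squared modulus of the extracted factor is at most one and tends to $e^{-\lambda}$. For $i<j$, the variables $S_{ij}/(D\sqrt N)$ tend to independent standard Gaussians, together with their moments.

Let $\sigma=\frac p2\max_{i\ne j}|S_{ij}|$. The terms with $n>p$ add up to at most $\tau\sigma^p(e^{\sigma\tau}-1)$. They are negligible, because $\sigma\tau$ is bounded and is $O(N^{-1/2})$ in every $L^q$ with $q<\infty$.

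The terms with $n=p$ are the $(p-1)!$ directed cycles through all labels. For $p\ge3$ a cycle is correlated only with itself and its reverse. For $p=2$ the Gaussian fourth moment appears. Uniformly for $\lambda\le\lambda_0$,
$$\gamma K_p\longrightarrow d_p\,\lambda\,e^{-\lambda}\frac{\lambda^p}{p!},\qquad d_2=3,\qquad d_p=2\quad(p\ge3).\tag{30}$$

Summation over $p$ requires a bound that is uniform in $N$. Let $\nabla_y$ denote the change caused by adding a level $y$. For a Poisson process $\sum_pp(p-1)\mathbb E(\Pi_pF)^2=\int\mathbb E(\nabla_{y_1}\nabla_{y_2}F)^2dy_1dy_2$ [15]. With $F=\xi(i\eta)$, equations (10) and (16) give
$$\sum_{p\ge2}p(p-1)\int e^{-4\pi\eta|\tau|}\frac{K_p\,d\tau}{(2\pi\tau)^2}\le\int\mathbb E\big(\nabla_{y_1}\nabla_{y_2}\xi(i\eta)\big)^2dy_1dy_2 .\tag{31}$$

Let $M=M_0+G(i\eta)$, $b_{ij}=v_i^TM^{-1}v_j$ and $z_i=x_i-i\eta+b_{ii}$, so that $\Im z_i\le-\eta$. Adding $y_1$ changes $\pi\xi$ by $\arg z_1-\arg(x_1-i\eta)$. If $y_2$ is added first, $z_1$ is replaced by $z_1-b_{12}^2/z_2$, which is also in the lower half plane. Since $|{\rm Arg}(1-z)|\le\pi|z|$,
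$$|\nabla_{y_1}\nabla_{y_2}\xi|\le\frac{|b_{12}|^2}{|z_1||z_2|}.\tag{32}$$
Each integral $\int|z_i|^{-2}dx_i$ is at most $\pi/\eta$. Independence of the entries of $v_1,v_2$ gives $\langle|b_{12}|^4\rangle\le CN^2\|M^{-1}\|^4$. For $\eta=N$, the right hand side of (31) is therefore at most $C\,\mathbb E\|M^{-1}\|^4$.

A matrix with $n$ independent isotropic subgaussian rows in $\mathbb R^N$ has smallest singular value at least $\sqrt n-C\sqrt N-t$, except with probability $2e^{-ct^2}$ [19]. For $L\ge CN$ it follows that $\sum_{|x_j|\le L}v_jv_j^T\ge cL$, except with probability $Ce^{-cL}$. On this event (9) gives $\|M^{-1}\|\le CL/N$. Hence $\mathbb E\|M^{-1}\|^4\le C$, and (31) implies
$$\sum_{p>P}\int_0^{\lambda_0}\gamma K_p\,d\lambda\le C/P^2 .$$

The limits (30) can thus be summed, with the result
$$K(\tau)=K_1(\tau)+\tau\Big[2-\Big(2+2\lambda-\frac{\lambda^2}2\Big)e^{-\lambda}\Big]+o(1/N).\tag{33}$$
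The error is measured in $L^1(d\lambda)$ on bounded intervals, and $K_1=e^{-\lambda}[1+5\lambda^2/(8N)+O(N^{-2})]$. The contribution of the integrable motion decays on the mean free time, while the second term approaches the ramp $2\tau$ of the Gaussian orthogonal ensemble. Crossovers of this type were obtained perturbatively for weakly disordered ballistic systems [20].

## VII. Summary and Discussion

The form factor of a long Dirichlet rectangle was proved to be the positive series (21), for scatterers of finite rank and for bounded potentials of compact support. For a point scatterer its terms are those found formally in [5]. What is established here is that no further contribution exists, that the series grouped by $p$ converges at large times too, and that it holds for scatterers of any fixed size. For bounded aspect ratios, the expansion of [4] for a typical position was proved after an average over the sides, the walls and the position, Eq. (29). For many scatterers the series produces the RMT ramp, Eq. (33).

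The Dirichlet rectangle of fixed aspect ratio is not settled. By Sec. III, (21) holds for it if (a) holds with a Poisson limit, which is a form of the Berry–Tabor conjecture. Averaging over the two sides alone gives only shears that are linear in $\cos^2\theta$. Such a function cannot vanish at an interior point and be positive elsewhere, so (c) is not obtained. Kallenberg's example [21] shows that invariance under linear shears does not force Poisson statistics.

## Appendix A: The local limit of the Green's function

By polarization it suffices to prove (8) for $m(z)=e^TM(z)e$ with $e$ real. Write $m_0=e^TM_0e$ and $m_\eta=m(E+i\eta/\rho)$. The weights $\varpi_j=\rho(e\cdot c_j)^2$ approach $(e\cdot v_j)^2$ uniformly for bounded $x_j$. By (1),
$$m(E+\zeta/\rho)-m_\eta=\sum_j\varpi_j\Big[\frac1{x_j-\zeta}-\frac1{x_j-i\eta}\Big],\qquad\Im m_\eta=\sum_j\frac{\varpi_j\eta}{x_j^2+\eta^2}.\tag{A1}$$

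The tails are controlled by $\sum_{|x_j|>L}\varpi_j/x_j^2\le(2/L)\Im m_L$. Since $\chi$ is dominated by a multiple of the Poisson kernel at $i$,
$$\int\Im m_L\,\chi\,dE\le C\,\Im m(i+iL/\rho)\le C.$$
Thus both sums in (A1) converge in distribution to the sums over $\Xi$. The first limit is $e^T[G(\zeta)-G(i\eta)]e$, and $G(i\eta)\to0$ in mean square as $\eta\to\infty$. The second has mean $\Im m_0$ and variance $O(1/\eta)$. It remains to identify $\Re m_\eta$.

For $t>0$ the function $e^{itm(z)}$ is analytic and bounded by one in the upper half plane, where it converges to its free space value. Testing against Poisson kernels shows that $e^{itm_\eta}\to e^{itm_0}$ weak-$*$ in $L^\infty(dE)$. Integration against $\chi e^{-itm_0}$ gives
$$\mathbb E\,e^{it(m_\eta-m_0)}\to1 .$$
Now let $\rho\to\infty$ and then $\eta\to\infty$. The imaginary part of $m_\eta-m_0$ is bounded below and tends to zero in probability. The characteristic function of the real part therefore tends to one. Hence $m_\eta-m_0\to0$ in probability, which proves (8).

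## Appendix B: The levels of a long rectangle

Put $q_n=\pi n/b$ and $k_n=\sqrt{E-q_n^2}$. Call the channel $n$ regular if $E-q_n^2\ge b^{-3/2}$. All levels below lie in a fixed bounded interval of $x$.

A level in an irregular channel has $m\le ab^{-3/4}$ and $|E-q_n^2|\le2b^{-3/2}$. The thresholds $q_n^2$ near $E$ are at least $c/b$ apart, so only one such channel can occur. Two of its levels satisfy $|m^2-m'^2|\le Ca/b$, which has $O((a/b)\ln a)$ solutions with $m\ne m'$. There are $O(b)$ channels, and each pair lies in the interval with probability $O(1/ab)$. The mean square number of these levels is therefore $O(b^{-3/4}+b^{-1}\ln a)$, which vanishes by (20).

In a regular channel
$$x=\tfrac12bk_n\,(m-ak_n/\pi),\qquad\theta=\theta_n=\arcsin(q_n/\sqrt E),$$
up to errors $O(b^C/a)$. These are negligible even after summation over polynomially many channels. Since $bk_n\ge b^{1/4}$, each channel contributes at most one level.

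Take a test function $F(x,\theta)e^{i(l\cdot\phi+l'\cdot\psi)}$, with $F$ smooth and compactly supported and $l,l'$ integer vectors. By Poisson summation in $m$, the contribution of the channel $n$ is
$$\frac2{bk_n}\,e^{i\pi n\,l'\cdot\beta}\sum_{\nu\in\mathbb Z+l\cdot\alpha/2}\hat F\Big(\frac{2\nu}{bk_n},\theta_n\Big)e^{2i\nu ak_n}.\tag{B1}$$
The correlation of order $r$ is the energy average of a product of $r$ such expressions, summed over distinct channels. Terms with some $|\nu_i|>b^2$ are negligible by the decay of $\hat F$.

For the other terms with $\nu\ne0$, the phase is $2a\Theta$ with $\Theta(E)=\sum\nu_ik_{n_i}$. Its $j$-th derivative is a nonzero constant times $\sum_i\nu_ik_{n_i}^{1-2j}$. For $j=1,\dots,r$ these form a Vandermonde system in the numbers $k_{n_i}^{-2}$, which lie in $[c,b^{3/2}]$ and are at least $cb^{-2}$ apart. Since $|\nu|\ge c$, at every energy
$$\max_{1\le j\le r}|\Theta^{(j)}|\ge b^{-C},\qquad\max_{1\le j\le r+1}|\Theta^{(j)}|\le b^C .$$

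The energy interval can thus be cut into $b^{C}$ pieces, on each of which one derivative is at least $b^{-C}/2$ in modulus. The amplitude has variation at most $b^C$. Van der Corput's lemma [22], or integration by parts if $j=1$, bounds the integral by $b^Ca^{-1/r}$. The sum over $\nu$ and over the channels has a bound of the same form, and it vanishes by (20).

The term $\nu=0$ of (B1) exists exactly when $l\cdot\alpha\in2\mathbb Z$, that is, when $\langle e^{il\cdot\phi}\rangle=1$. Its weights $2/(bk_n)$ are monotone in $n$ and at most $2b^{-1/4}$. If $l'\cdot\beta\in2\mathbb Z$, the sum over $n$ is a Riemann sum for $\frac2\pi\int\hat F(0,\theta)d\theta$. Otherwise it tends to zero, by summation by parts. The exclusion of coinciding channels changes the product by $O(b^{-1/4})$.

Thus all correlations of the regular levels converge to (7). These moments determine the Poisson process, and they give the uniform integrability in (a). Since $\chi$ is arbitrary, the limit is independent of $E$.

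## Appendix C: The levels of a rectangle with Robin walls

### 1. One and two levels

Let $F(x,\theta)\ge0$ be continuous with compact support, and extend (25) to real $m,n$. Integration over $E$ shows that $R^2\mathbb EF(x_{mn},\theta_{mn})$ converges uniformly to a continuous function of $(m,n)/R$. The sum over $m,n$ may therefore be replaced by an integral. At fixed parameters $dm\,dn=(1+o(1))\frac2\pi dx\,d\theta$, which gives the limiting intensity.

For two different levels put $d=|m^2-m'^2|$ and $d'=|n^2-n'^2|$. By symmetry assume $d\ge d'$. From (25), both $|k_m^2-k_{m'}^2|$ and the modulus of its derivative in $\tilde a$ are comparable to $d/R^2$. Integrating over $E$ and $\tilde a$, the probability that both levels lie in the support of $F$ is $O(R^{-2}d^{-1})$.

If $n=n'$ then $d=O(1)$, and these pairs contribute $O(1/R)$. The number of pairs $m\ne m'$ with $d\le Y$ is at most
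$$C\sum_{j\le\sqrt Y}\min(R,Y/j)\le CR^{1/2}Y^{3/4},$$
and the same bound holds for $n\ne n'$. The range $Y/2<d\le Y$ thus contributes $O(\sqrt Y/R)$, and the whole range $d\le\epsilon R^2$ contributes $O(\sqrt\epsilon)$.

For $d>\epsilon R^2$, change variables from $(E,\tilde a)$ to $R^2(E_{mn}-E)$ and $R^2(E_{m'n'}-E)$. The Jacobian divided by $R^4$ has a limit that is bounded away from zero. Hence $R^4$ times the contribution of a pair converges uniformly to a continuous function of $(m,n,m',n')/R$. The sum may again be replaced by an integral. Extended over all real labels, that integral factorizes at fixed parameters. Letting $\epsilon\to0$,
$$\limsup\,\mathbb E\sum_{j\ne j'}F(x_j,\theta_j)F'(x_{j'},\theta_{j'})\le\int F\,dy\int F'\,dy.\tag{C1}$$

These estimates also hold when the density of the parameters is multiplied by a nonnegative continuous function. They therefore hold for $\Xi$ at almost all fixed parameters. In particular, different levels of $\Xi$ have different directions, and the variance of a linear statistic is at most its Poisson value. Consequently $L^{-1}\sum_j\delta_{(x_j/L,\theta_j)}$ tends vaguely to $\frac2\pi dx\,d\theta$ in probability as $L\to\infty$.

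### 2. Up to six levels

Fix $p\le6$ disjoint closed arcs of directions. Let $F\ge0$ be a continuous function of $p$ points $(x_i,\theta_i)$, of compact support, with each $\theta_i$ confined to its arc. Let $Y$ be the sum of $F$ over $p$-tuples of levels.

The shears (27) with $\deg P<p$ translate $(x_1,\dots,x_p)$ by $\Lambda(\theta)t$, where $t\in\mathbb R^p$ is the vector of coefficients of $P$. The matrix $\Lambda$ is of Vandermonde type and is invertible on the product of the arcs.

Let $Y_L$ be the average of the sheared $Y$ over $t\in[-L,L]^p$. Apart from a boundary layer of bounded width, a tuple contributes only if $x\in\Lambda[-L,L]^p$, and then it contributes $(2L)^{-p}|\det\Lambda|^{-1}\int F\,d^px$. By the law of large numbers just proved, $Y_L\to\int F\,d^py$ in probability.

Invariance and Fatou's lemma give $\mathbb EY=\mathbb EY_L\ge\int F$. Concavity gives $\mathbb E\min(Y,T)\le\mathbb E\min(Y_L,T)$. Letting $L\to\infty$ and then $T\to\infty$ gives $\mathbb EY\le\int F$. Since the directions are distinct, this proves (7) for functions of $x$ and $\theta$.

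The joint distribution of the phases of $p$ levels is invariant under the flows with frequencies $(\cos\theta_i)_{i\le p}$ and $(\sin\theta_i)_{i\le p}$, separately at each site. For almost all directions each set of frequencies is rationally independent. The phases are therefore independent and uniform, which proves (b) with $r=6$.

Finally, (C1) and (7) show that the second moments of the level counts converge to those of $\Xi$. Together with convergence in distribution, this gives the uniform integrability in (a).

## Appendix D: Scattering from a bounded potential

Let $U=U_+-U_-$ be real, bounded and compactly supported around a site of the rectangles (20). The matrix $S$ is now defined by
$$S_{ij}=(u_{\omega_i},Tu_{\omega_j}),\qquad T=|U|^{1/2}({\rm sgn}\,U+{\cal G})^{-1}|U|^{1/2},$$
where ${\cal G}=|U|^{1/2}(-\Delta-E-i0)^{-1}|U|^{1/2}$ acts on $L^2(\{U\ne0\})$. The operator ${\cal G}$ is compact and continuous in $E$. The inverse exists for $E>0$, because such a potential has no positive eigenvalues.

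Choose real finite rank projections $P_N^\pm$ increasing to the identity on $L^2(\{U_\pm>0\})$, and put
$$U_N=\sum_\pm\pm\,U_\pm^{1/2}P_N^\pm U_\pm^{1/2}.$$
By compactness of ${\cal G}$, the $U_N$ satisfy the assumptions of Sec. II for large $N$, and their matrices $S$ converge to that of $U$.

Let $n_U$ denote the level counting function. For large $c$, Lidskii's inequality bounds $\int|n_U-n_{U_N}|(E+c)^{-2}dE$ by the trace norm of the difference of the resolvents at $-c$. This norm is at most
$$C\sum_\pm{\rm Tr}\Big[(1-P_N^\pm)\,U_\pm^{1/2}(H_0+c)^{-2}U_\pm^{1/2}\Big].$$
As the walls recede this tends to its free space value, which vanishes as $N\to\infty$.

Both $U$ and $U_N$ lie between $-U_-$ and $U_+$, so $|n_U-n_{U_N}|\le n_{-U_-}-n_{U_+}$. By [23], the spectral shift function of a bounded, compactly supported perturbation is bounded in $L^q$ on finite energy intervals, for every $q<\infty$, uniformly in the Dirichlet domain. Interpolation shows that $n_U-n_{U_N}$ is small in $L^2$ on the energy window. After an integration by parts in (6),
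$$\lim_{N\to\infty}\ \limsup_{\rho\to\infty}\ \mathbb E\big(W_U(h)-W_{U_N}(h)\big)^2=0 .$$

The limits (10) for the $U_N$ are functions of the same $E$ and $\Xi$, and the convergence is joint. They therefore form a Cauchy sequence in $L^2$. Their kernels (15) converge pointwise to those built from $U$, so these are the kernels of the $L^2$ limit. Its squared norm is the right hand side of (21), which proves (21) for $U$.

## Appendix E: Comparison with the series of Bogomolny and Giraud

Let $|S_{ij}|\le2\sigma$. The number of sequences in (18) with given multiplicities is $n!/\prod n_i!\le n!$. Summing over the multiplicities with the multinomial theorem, $B_p$ is majorized term by term by
$$\tau\sum_{n\ge p}\sigma^n\frac{(n-1)!}{(n-p)!}\tau^{n-p}=\frac{\tau\,\sigma^p\,(p-1)!}{(1-\sigma\tau)^p}.$$
The simplex in (18) has volume $\tau^{p-1}/(p-1)!$. For $p\ge2$, the power series of $K_p$ is therefore majorized by
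$$\frac\tau p\Big[\frac{\sigma^2\tau}{(1-\sigma\tau)^2}\Big]^p .$$
Hence (21) can be rearranged into a convergent power series for small $\tau$, and $\sum_{p\ge P}K_p=O(\tau^{P+1})$ for $P\ge2$.

For one point scatterer, the product of matrix elements in (18) is $D^n\prod_iu_{\omega_i}({\bf r}_1)^{2n_i}$, whatever the order of the sequence. Then (18) coincides with Eq. (57) of [5], taken with the amplitudes (78) of that paper. The component $\Pi_pW$ thus corresponds to the orbits composed of $p$ groups of almost parallel segments. Under (20), the semiclassical series of [5] for a point scatterer is the Taylor series of the true form factor.
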